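\documentclass[11pt]{amsproc}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\title[Elliptic parameters and infinite products]{Elliptic parameters and infinite products\\ for Kummer surfaces of arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\Proj}{{\bf P}}
\newcommand{\e}{{\bf e}}
\newcommand{\K}{\mathscr K}
\newcommand{\Code}{\mathscr C}
\newcommand{\Dom}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\im}{\operatorname{Im}}

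\begin{document}

\begin{abstract}
Kuwata and Shioda asked for an elliptic parameter on the Kummer surface of a generic polarized abelian surface, and expected the defining equation to be governed by modular forms. We solve this problem for every polarization. The parameter is a quotient of determinants of theta functions, the Weierstrass equation and the Mordell-Weil lattice have closed forms, and the coefficients are expressed by explicit infinite products. The products come from a general theorem: on any elliptic $K3$ surface, the cross-ratio of four reducible fibers is the value at the period point of a Borcherds lift of $\eta^{-12}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}

We work over $\C$. Let $X\to\Proj^1$ be an elliptic fibration with a section on a $K3$ surface. A coordinate $u$ of the base, regarded as a function on $X$, is called an \emph{elliptic parameter}. Kuwata and Shioda \cite{KS} determined the parameter, the Weierstrass equation and the Mordell-Weil lattice (MWL) of every such fibration on the Kummer surface of a product of two non-isogenous elliptic curves. Their paper ends with two problems. The first concerns Jacobians of curves of genus two, and was solved by Kumar \cite{Kumar}. The second is the following.

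\begin{problem}[{\cite[\S7]{KS}}]\label{prob1}
Let $A$ be a generic abelian surface with a polarization of type $(1,d)$. Exhibit an elliptic parameter on $\Km(A)$, and express the coefficients and the discriminant of the defining equation by theta functions or modular forms.
\end{problem}

The existence of fibrations follows from lattice theory. The difficulty is to write one down. For large $d$ the moduli space of the surfaces $A$ is not unirational \cite{Gr}, so there is no substitute for the Legendre or Rosenhain parameters. We use the periods instead, and this leads to a more general question.

\begin{problem}\label{prob2}
Express the positions of the reducible fibers of an elliptic $K3$ surface in terms of its periods.
\end{problem}

\subsection{Main results}

For $d=2$, elliptic fibrations on $\Km(A)$ were studied by Mehran \cite{Mehran} and by Clingher and Malmendier \cite{CM}. Garbagnati and Sarti \cite{GS} describe $\NS(\Km(A))$ for all $d$, and give projective models and fibrations for $d\le3$. Sch\"utt \cite{Schuett} treats three infinite series of $d$ through Shioda-Inose structures; there the families are characterized by the existence of an extra section.

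We solve Problem~\ref{prob1} for all $d$ (Theorems~\ref{thm:par}, \ref{thm:eq} and~\ref{thm:prod}), and Problem~\ref{prob2} for all elliptic $K3$ surfaces with a section (Theorem~\ref{thm:cross}). The only datum to be chosen is a representation of $2d$ as a sum of four or five squares. The statements are in \S\ref{results}, after the notation and two classical examples.

\subsection{Notation}

Put $\e(w)=\exp(2\pi iw)$. Let $\tau=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)$ be a point of the Siegel upper half space. Introduce real coordinates on $\C^2$ by
\[
z_1=\tau_1x_1+\tau_2x_2+y_1,\qquad z_2=\tau_2x_1+\tau_3x_2+d\,y_2,
\]
and let $A$ be the quotient of $\C^2$ by the lattice where these are integers. Its polarization is
\[
\ell=\dd y_1\wedge\dd x_1+d\cdot\dd y_2\wedge\dd x_2,\qquad \ell^2=2d.
\]
We make the assumption
\begin{itemize}
\item[$(\#)$] $(\ell\cdot\gamma)^2-2d\,\gamma^2>8d$ for every $\gamma\in\NS(A)\setminus\Z\ell$.
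\end{itemize}
It excludes finitely many Humbert surfaces from the moduli space, and it holds whenever $\NS(A)=\Z\ell$.

We identify $A[2]$ with $V=\F_2^4$. Thus $P=(x_1,y_1,x_2,y_2)\in\{0,1\}^4$ stands for the point $z_P\in\C^2$ with half these coordinates. Let $N_P$ be the corresponding $(-2)$-curve on $X=\Km(A)$. We divide $V$ into four \emph{columns} $V_0,V_1,V_2,V_3$, on which $(x_2,y_2)=(0,0),(0,1),(1,0),(1,1)$ respectively. The standard inner product on $\Z^V$ is written $v\cdot v'$.

Fix $m\in\Z^V$ with non-negative coprime entries and $m\cdot m=2d$, of one of the following two types.
\begin{itemize}
\item[$\K_4$:] $m$ vanishes outside $V_0$. The number of its zeros on $V_0$ is denoted by $\nu$.
\item[$\K_5$:] $m$ is odd on $V_0$, equals $2$ at one point $P_*\in V_3$, and vanishes elsewhere.
\end{itemize}
Such an $m$ exists for every $d$. If $4\nmid d$, then $2d-1\equiv1,3,5\pmod 8$ is a sum of three squares, which gives type $\K_4$. If $4\mid d$, then $2d-5\equiv3\pmod8$ is a sum of three odd squares, which gives type $\K_5$. In both types the sum of $m$ over each column is even. Let $S\subset V$ be the support of $m$.

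For $\mu\in(\frac12\Z\times\frac1{2d}\Z)/\Z^2$ put
\[
\Theta_\mu(z)=\sum_{n\in\Z^2+\mu}\e({}^tn\tau n+2\,{}^tnz),\qquad \theta_\mu=\Theta_\mu+\Theta_{-\mu}.
\]
With $\mu$ taken up to sign, the $2d+2$ functions $\theta_\mu$ form a basis of the even theta functions of class $2\ell$. For $P=(x_1,y_1,x_2,y_2)$ the function
\[
\theta^P_\mu(w)=\e(x_1w_1+x_2w_2)\,\theta_\mu(z_P+w)
\]
is even in $w$. It has $1+3+\dots+(2m_P-1)=m_P^2$ derivatives of even order less than $2m_P$. Hence we can form the determinant of size $2d+2$
\begin{equation}\label{det}
D(z,z')=\det\begin{pmatrix}\theta_\mu(z)\\ \theta_\mu(z')\\ \partial_1^{\,i}\partial_2^{\,j}\theta_\mu^P(0)\end{pmatrix}
\qquad(P\in S,\ \ i+j\text{ even},\ \ i+j<2m_P).
\end{equation}

\subsection{Examples}

\begin{example}[Kummer pencils]\label{ex:pencil}
The Kummer pencil on $\Km(C_1\times C_2)$ has four fibers of type I$_0^*$ \cite[Example~1.1]{KS}. Their cross-ratio is the Legendre parameter of $C_1=\C/(\Z+\Z\tau_1)$, namely
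\[
16q\prod_{k\ge1}\Bigl(\frac{1+q^{2k}}{1+q^{2k-1}}\Bigr)^8,\qquad q=\e(\tau_1/2).
\]
Theorem~\ref{thm:cross} extends this formula to any four reducible fibers.
\end{example}

\begin{example}[Kummer's quartic]\label{ex:one}
Let $d=1$, and let $m=1$ at $z=(0,0)$ and $z=(\frac12,0)$. The functions $D(\,\cdot\,,z')$ cut out the planes through two nodes of the quartic. Writing $\Theta_{ij}$ for $\Theta_{(i/2,j/2)}$, we get the parameter
\[
u=\frac{\Theta_{10}(z)\Theta_{11}(0)-\Theta_{11}(z)\Theta_{10}(0)}{\Theta_{00}(z)\Theta_{01}(0)-\Theta_{01}(z)\Theta_{00}(0)}.
\]
This is the classical fibration with singular fibers $2\text{I}_0^*+6\text{I}_2$ (cf.~\cite{Kumar}).
\end{example}

\subsection{Results}\label{results}

\begin{thm}\label{thm:par}
Assume $(\#)$, and let $w_0,w_\infty\in\C^2$ be general points. Then
\[
u(z)=\frac{D(z,w_0)}{D(z,w_\infty)}
\]
is the elliptic parameter of a fibration with a section on $\Km(A)$. Each $N_P$ with $P\notin S$ lies in the fiber at $u_P=u(z_P)$, and every reducible fiber contains such a curve. The reducible fibers and the torsion of the Mordell-Weil group are as in Table~\ref{table}. If $\NS(A)=\Z\ell$, then the MWL modulo torsion is
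\[
\{v\in\Z^S: m\cdot v=0\}\quad\text{with height pairing}\quad \tfrac12\,v\cdot v'.
\]
\end{thm}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Smallest case & Reducible fibers & Rank & Torsion\\ \hline
$\K_4$, $\nu=0$ & $d=2$: $(1,1,1,1)$ & $12\text{I}_2$ & 3 & $(\Z/2\Z)^2$\\ \hline
$\K_4$, $\nu=1$ & $d=3$: $(1,1,2,0)$ & $\text{I}_0^*+9\text{I}_2$ & 2 & $(\Z/2\Z)^2$\\ \hline
$\K_4$, $\nu=2$ & $d=1$: $(1,1,0,0)$ & $2\text{I}_0^*+6\text{I}_2$ & 1 & $(\Z/2\Z)^2$\\ \hline
$\K_5$ & $d=4$: $(1,1,1,1;2)$ & $11\,(\text{I}_2\text{ or III})$ & 4 & $\Z/2\Z$\\ \hline
\end{tabular}
\medskip
\caption{Results. The rank is given for $\NS(A)=\Z\ell$.}\label{table}
\end{table}

For each column $V_j$ disjoint from $S$, put $f_j(u)=\prod_{P\in V_j}(u-u_P)$.

\begin{thm}\label{thm:eq}
Assume $(\#)$. For type $\K_4$, the quotient $\kappa=(f_1-f_3)/(f_2-f_3)$ does not depend on $u$, and the defining equation is
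\begin{equation}\label{eq4}
y^2=x\bigl(x-f_1(u)\bigr)\bigl(x-\kappa f_2(u)\bigr).
\end{equation}
Its discriminant is $16\kappa^2(1-\kappa)^2\prod_{P\notin V_0}(u-u_P)^2$.

For type $\K_5$, put $f=f_1f_2$ and $\He(P)=\det(\partial_i\partial_ju)(z_P)$. The quotient $\kappa=\He(P)^2/f(u_P)$ is the same for the three points $P\in V_3\setminus\{P_*\}$, and the defining equation is
\begin{equation}\label{eq5}
y^2=x\bigl(x^2-2a(u)x+\kappa f(u)\bigr).
\end{equation}
Here $a$ has degree at most $4$, and is determined by
\[
a(u_P)=\He(P),\qquad a'(u_P)=\He(P)\,\frac{f'(u_P)}{2f(u_P)}\qquad(P\in V_3\setminus\{P_*\}).
\]
\end{thm}

Thus \eqref{eq4} is rational in the $u_P$, and \eqref{eq5} requires two square roots in addition, after a scaling of $x$ and $y$. Three of the $u_P$ can be prescribed by a linear fractional transformation. So it remains to find the cross-ratios
\[
\lambda=\frac{(u_1-u_3)(u_2-u_4)}{(u_1-u_4)(u_2-u_3)}
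\]
of four reducible fibers. We do this for an arbitrary elliptic $K3$ surface with a section.

If $F$ is the class of a fiber, then $M=F^\perp/\Z F$, taken in $H^2(X,\Z)$, is the even unimodular lattice of signature $(2,18)$. Choose a component $\alpha_i$ in each of four reducible fibers. These are orthogonal roots of $M$. They span a primitive sublattice, since otherwise $\frac12\sum\alpha_i$ would be a root joining different fibers. Let $T$ be its orthogonal complement, of signature $(2,14)$. Let $\Dom$ be the component of the period domain of $T$ which contains the period of $X$. The dual lattice $T^*$ is the projection of $M$, and $\delta\mapsto(\delta\cdot\alpha_i)_i$, for $\delta\in M$, identifies $T^*/T$ with $(\Z/2\Z)^4$. Define $\varphi=(\varphi_\mu)_{\mu\in T^*/T}$ by
\[
\varphi_{1010}=\varphi_{0101}=\eta^{-12},\qquad \varphi_{1001}=\varphi_{0110}=-\eta^{-12},\qquad \varphi_\mu=0\ \text{otherwise}.
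\]

\begin{thm}\label{thm:cross}
The cross-ratio $\lambda$ is a meromorphic function of the period on $\Dom$. Up to a constant of absolute value one, it is the Borcherds product of $\varphi$.
\end{thm}

For Kummer surfaces the product is as follows. Let $\Code$ be the space of functions $V\to\F_2$ spanned by the affine functions and by $x_1y_1+d\,x_2y_2+m$. Take $P_1,\dots,P_4\notin S$ lying in four different fibers, and put
\[
Q(v)=(v_{P_1}^2-v_{P_2}^2)(v_{P_3}^2-v_{P_4}^2),\qquad \sum_jp(j)t^j=t^{-1}\prod_{j\ge1}(1-t^j)^{-24}.
\]
For $n\in\{0,1\}$ and $k,h,l\in\Z$ define
\[
w_n(k,h,l)=\frac14\sum_vQ(v)\;p\Bigl(\frac{2kl-v\cdot v}{4}\Bigr),
\]
where $v\in\Z^V$ runs over the solutions of
\begin{equation}\label{cong}
m\cdot v=h,\qquad (v\bmod 2)+n\,x_1x_2+k\,y_1x_2+l\,x_1y_2+h\,x_2y_2\in\Code.
\end{equation}
The sum is finite. Changing the signs of the $v_{P_i}$ shows that $w_n(k,h,l)\in\Z$. Put $N(k,l)=\sum_{n,h}w_n(k,h,l)$ and
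\[
\rho_1=\frac{2N(0,0)-N(1,0)}{24},\qquad \rho_3=\frac{2N(0,0)-N(0,1)}{24},
\]
\[
\rho_0=\frac12\,w_1(0,0,0),\qquad \rho_2=-\frac12\sum_{n}\sum_{h>0}h\,w_n(0,h,0).
\]

\begin{thm}\label{thm:prod}
Let $q=\e(\tau_1/2)$, $r=\e(\tau_2/2d)$, $s=\e(\tau_3/2d)$, and $D_{ij}=D(z_{P_i},z_{P_j})$. Then
\[
\lambda=\frac{D_{13}D_{24}}{D_{14}D_{23}}
=\pm2^{\rho_0}q^{\rho_1}r^{\rho_2}s^{\rho_3}\prod_{n=0,1}\ \prod_{(k,h,l)>0}\bigl(1-(-1)^nq^kr^hs^l\bigr)^{w_n(k,h,l)}.
\]
Here $(k,h,l)>0$ means that $k,l\ge0$, and that $h>0$ if $k=l=0$. The product converges when $\im\tau_1\im\tau_3$ is large and $|\im\tau_2|$ is small compared with $\im\tau_1$ and $\im\tau_3$.
\end{thm}

The sign is determined by the relation $\lambda+\lambda'=1$, where $\lambda'$ is obtained by exchanging $P_2$ and $P_3$.

\subsection{Basic strategy of construction}

We look for even theta functions of class $2\ell$ which vanish to order $2m_P$ at the $2$-torsion points. Linear systems of this kind, with multiplicities taken from the four square theorem, were used by N.~Chen \cite{Chen} to bound the degree of irrationality of $A$. We arrange the multiplicities so that the system is a pencil and whole columns of curves $N_P$ lie in fibers. A parity argument excludes fixed components. Two such columns give a $2$-torsion section, and this forces the shape of the equation.

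Theorem~\ref{thm:cross} is proved by the usual method for Borcherds products, a comparison of divisors followed by the Koecher principle. The idea that a theta lift with a quartic polynomial should measure the positions of singular fibers comes from string theory. Lerche and Stieberger \cite{LS} matched such integrals with the cross-ratio in Example~\ref{ex:pencil}, and further one-parameter families with constant $j$-invariant are treated in \cite{LSW}.

\subsection{Remark}

Theorem~\ref{thm:cross} also applies to the whole six-dimensional family $y^2=x(x-f(u))(x-g(u))$, where $f$ and $g$ are arbitrary quartics. This is the family of double quadrics studied in \cite{KSTT}. Its general member is determined by the twelve I$_2$ fibers, grouped in three sets of four as in \eqref{eq4}. So the theorem inverts its period map by infinite products.

The sections are as follows.

\setcounter{tocdepth}{1}
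\tableofcontents

\section{Elliptic parameters for $\K_4$ and $\K_5$}

In this section we prove Theorem~\ref{thm:par}.

\subsection{The lattice}

Let $\pi:A\dashrightarrow X$ be the quotient map. For $\gamma\in H^2(A,\Z)$ and $c\in\Z^V$ put
\[
[\gamma,c]=\frac12\Bigl(\pi_*\gamma-\sum_Pc_PN_P\Bigr),\qquad\text{so that}\qquad [\gamma,c]\cdot[\gamma',c']=\frac{\gamma\cdot\gamma'-c\cdot c'}2.
\]
Let $\bar\gamma:V\to\F_2$ be the quadratic function obtained from $\gamma$ by replacing $\dd x_1\wedge\dd y_1$ with $x_1y_1$, and so on. The standard description of the cohomology of a Kummer surface \cite[Remarks~2.3 and~2.8]{GS} reads
\begin{equation}\label{H2}
H^2(X,\Z)=\{[\gamma,c]: (c\bmod2)+\bar\gamma\text{ is an affine function on }V\}.
\end{equation}
The class $[\gamma,c]$ is algebraic if and only if $\gamma$ is.

We call the elements of $\Code$ \emph{words}. The \emph{weight} of a word is the size of its support. Let $\Lambda=\{v\in\Z^V:(v\bmod2)\in\Code\}$. For $\{i,j,k\}=\{1,2,3\}$, let $\chi_i$ be the characteristic function of $V_j\cup V_k$.

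\begin{lem}\label{lem:code}
\begin{enumerate}
\item A word which is not affine has odd weight on each column. Every nonzero $v\in\Lambda$ has $v\cdot v\ge4$.
\item The words vanishing on $V_0$ are $0,\chi_1,\chi_2,\chi_3$. The restriction maps $\Lambda\to\Z^{V_0}$ and $\Lambda\to\Z^S$ are surjective.
\end{enumerate}
\end{lem}

\begin{proof}
On a column, $x_1y_1$ has odd weight, while $m$, $x_2y_2$ and the affine functions have even weight. A nonzero affine function has weight at least $8$. This proves (1). It also shows that a word vanishing on $V_0$ is affine, hence linear in $x_2,y_2$. The affine functions restrict to all vectors of even weight on $V_0$, and the other words give those of odd weight. Finally $x_2$ vanishes on $V_0$ but not on $V_3$.
\end{proof}

\subsection{The pencil}

The class $H=[2\ell,0]$ is the pullback of an ample class on $A/\pm1$, and the $\theta_\mu$ form a basis of its sections. Put
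\[
F=H-\sum_Pm_PN_P=[2\ell,2m].
\]
Then $F^2=0$ and $F\cdot H>0$, so $F$ is effective. To a class $C=[a\ell,c]$ we attach the vector $v=c-am$. By \eqref{H2} it lies in $\Lambda$, every vector of $\Lambda$ occurs, and $v$ determines $a$ modulo $2$. Since $C=\frac a2F+[0,v]$, we have
\begin{equation}\label{key}
F\cdot C=-m\cdot v,\qquad C^2=-\tfrac12\,v\cdot v+a\,(F\cdot C).
\end{equation}

\begin{lem}\label{lem:nef}
The class $F$ is the fiber of an elliptic fibration with a section. Every $(-2)$-class of $\NS(X)$ orthogonal to $F$ has the form $[a\ell,c]$.
\end{lem}

\begin{proof}
Let $C=[\gamma,c]$ be an algebraic class with $C^2=-2$, so that $c\cdot c=\gamma^2+4$. Suppose that $F\cdot C=0$, or that $C$ is an irreducible curve with $F\cdot C<0$. We have $F\cdot C=\ell\cdot\gamma-m\cdot c$, and in the second case $\ell\cdot\gamma=H\cdot C\ge0$. So in both cases
\[
(\ell\cdot\gamma)^2\le(m\cdot c)^2\le2d(\gamma^2+4),
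\]
and $(\#)$ gives $\gamma=a\ell$.

We now exclude the second case. If $a=0$, then $C$ is some $N_P$, but $F\cdot N_P=2m_P\ge0$. If $a\ge1$, then \eqref{key} gives $v\ne0$ and $v\cdot v=4+2a(F\cdot C)\le2$, contrary to Lemma~\ref{lem:code}. Hence $F$ is nef.

By Lemma~\ref{lem:code}(2) and the coprimality of the $m_P$, some divisor has intersection number $1$ with $F$. So $F$ is primitive, and $|F|$ is a base point free pencil of curves of genus one \cite[Ch.~2, Prop.~3.10]{Huy}. Its generic fiber has a divisor of degree one, hence a rational point.
\end{proof}

An even theta function vanishes to order $2m_P$ at $z_P$ if and only if the corresponding section of $H$ vanishes to order $m_P$ along $N_P$. Thus $H^0(X,F)$ is the common kernel of the last $2d$ rows of \eqref{det}. It has dimension $2$, so these rows are independent. If $\phi_0,\phi_1$ is a basis of the kernel, then
\begin{equation}\label{wedge}
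D(z,z')=\text{const}\cdot\bigl(\phi_0(z)\phi_1(z')-\phi_1(z)\phi_0(z')\bigr)
\end{equation}
with a nonzero constant. Hence $u$ is a linear fractional transform of $\phi_1/\phi_0$, and is an elliptic parameter. For $P\notin S$, the functions $\phi_0,\phi_1$ do not both vanish at $z_P$, since $|F|$ has no base points. So $N_P$ lies in the fiber at $u(z_P)$. The first equality in Theorem~\ref{thm:prod} also follows from \eqref{wedge}.

\subsection{Fibers and sections}\label{fibers}

Let $W=F^\perp/\Z F$, taken in $\NS(X)$ and with the sign of the form reversed. Let $R$ be its root sublattice. We use the following facts \cite{Shioda}. The irreducible summands of $R$ correspond to the reducible fibers. The Mordell-Weil group is $W/R$, and the height pairing is computed by projecting orthogonally to $R^\perp$. The section given by $v\in W$ meets the identity component of a fiber if and only if the projection of $v$ to the span of the corresponding summand lies in that summand.

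By \eqref{key}, the classes $[a\ell,c]$ give a primitive sublattice
\[
W_0=\{v\in\Lambda:m\cdot v=0\}\subset W,\quad\text{with the form }\tfrac12\,v\cdot v'.
\]
It contains $R$ by Lemma~\ref{lem:nef}, and it equals $W$ if $\NS(A)=\Z\ell$. By Lemma~\ref{lem:code}, a root is of one of two kinds. It may have a single entry $\pm2$ at a point $P\notin S$, and then it is $\mp N_P$. Or it may have four entries $\pm1$, one in each column.

For type $\K_5$ the second kind does not occur, because $m\cdot v$ would be odd. So $R=A_1^{11}$. The torsion of $W/R$ is the group of words vanishing on $S$, which is $\{0,\chi_3\}$.

For type $\K_4$, the support of a root of the second kind meets $V_0$ in a point $P\notin S$. Given such a $P$, consider the four words whose support meets $V_0$ exactly in $P$. Each has weight $1$ or $3$ on the other columns, and its total weight is divisible by $4$ because $W_0$ is even. They differ by the $\chi_i$, so exactly one of them has weight $4$. Two different words of weight $4$ obtained in this way are disjoint, since their sum is affine. Each of them joins four of the $N_P$ into a system $D_4$. Hence
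\[
R=D_4^{\nu}\oplus A_1^{12-3\nu}.
\]
The Euler numbers of the fibers add up to $24$, so each $A_1$ is a fiber of type I$_2$. The words vanishing on $S$ have a basis consisting of $\chi_1,\chi_2$ and the $\nu$ words of weight $4$. So the torsion of $W/R$ is $\{0,\chi_1,\chi_2,\chi_3\}$.

In both types $R$ spans $\Q^{V\setminus S}$. The projection of $W_0$ to $R^\perp$ is therefore restriction to $S$, and its image is $\{v\in\Z^S:m\cdot v=0\}$ by Lemma~\ref{lem:code}(2). This proves Theorem~\ref{thm:par}.

\section{Defining equations}

We now prove Theorem~\ref{thm:eq}. An elliptic $K3$ surface with a $2$-torsion section has a minimal equation
\begin{equation}\label{tors}
y^2=x\bigl(x^2-2a(u)x+b(u)\bigr),\qquad\deg a\le4,\quad\deg b\le8,
\end{equation}
with discriminant $64b^2(a^2-b)$. If the section $(0,0)$ meets a non-identity component of a fiber, then it passes through a singular point of \eqref{tors}, and so $b$ vanishes there. By \S\ref{fibers}, the section $\chi_i$ meets a non-identity component at $u_P$ for every $P\in V_j\cup V_k$. All $u_P$ are finite, since $w_\infty$ is general.

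\subsection{$\K_4$}

Write the equation as $y^2=(x-e_1)(x-e_2)(x-e_3)$, where $\deg e_i\le4$ and $(e_i,0)$ is the section $\chi_i$. The polynomial $b$ for this section is $(e_i-e_j)(e_i-e_k)$. It vanishes at all roots of $f_jf_k$. A repeated root of $f_jf_k$ is double and gives a fiber of type I$_0^*$. There $e_1,e_2,e_3$ take the same value, so $b$ vanishes twice. Comparing degrees, we find that $(e_i-e_j)(e_i-e_k)$ is a nonzero multiple of $f_jf_k$.

Multiplying two of these three relations and dividing by the third, we see that $e_j-e_k$ is a nonzero multiple of $f_i$. After a translation and a scaling of $x$ we have $e_3=0$, $e_2=f_1$ and $e_1=\kappa f_2$ for a constant $\kappa$. As the $f_i$ are monic,
\[
f_1-\kappa f_2=(1-\kappa)f_3.
\]
Also $f_2\ne f_3$, since these have only $\nu\le2$ common roots. This gives the value of $\kappa$, the equation \eqref{eq4} and its discriminant.

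\subsection{$\K_5$}

The eleven values $u_P$ are distinct, so $b$ is a nonzero multiple of $f=f_1f_2$. Let $P\in V_3\setminus\{P_*\}$. Since $b(u_P)\ne0$, the fiber at $u_P$ is multiplicative, and so it has type I$_2$. Thus $a^2-b$ has a double zero at $u_P$, that is,
\begin{equation}\label{double}
a(u_P)^2=b(u_P),\qquad \frac{a'(u_P)}{a(u_P)}=\frac{f'(u_P)}{2f(u_P)}.
\end{equation}

We have $\dd u\wedge\dd x/y=c\,\dd z_1\wedge\dd z_2$ for a constant $c\ne0$. Dividing by $\dd u$ gives a differential on the fiber at $u_P$, whose residues at the nodes agree up to sign. We compute the square of this residue in two ways.

On the cubic $y^2=x(x-a(u_P))^2$ the differential is $\dd x/y$, and the result is $1/a(u_P)$.

On the other hand, $N_P$ is a simple component which meets the rest of the fiber in two distinct points. So there are linear coordinates $w_1,w_2$ at $z_P$ in which $u=u_P+w_1w_2+O(|w|^4)$. The functions $t_1=w_1^2$ and $t_2=w_2/w_1$ are coordinates on $X$ at a node, and
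\[
u=u_P+t_1t_2+O(t_1^2),\qquad \dd w_1\wedge\dd w_2=\tfrac12\,\dd t_1\wedge\dd t_2.
\]
If $\dd w_1\wedge\dd w_2=J\,\dd z_1\wedge\dd z_2$, then $\He(P)=-J^2$ and the residue is $\pm c/2J$.

Hence $a(u_P)=-4\He(P)/c^2$. After a scaling of $x$ and $y$ we have $a(u_P)=\He(P)$ at all three points. Then \eqref{double} gives the remaining assertions. The six conditions determine a polynomial of degree at most $5$, so they determine $a$. This proves Theorem~\ref{thm:eq}.

\section{Cross-ratios of reducible fibers}

In this section the $K3$ surface is arbitrary, and we prove Theorem~\ref{thm:cross}. Let $\Gamma$ be the group of isometries of $T$ which preserve $\Dom$ and act trivially on $T^*/T$. They extend to isometries of $M$ fixing the $\alpha_i$.

\subsection{The Borcherds product}\label{borcherds}

We use the following case of \cite[Theorem~13.3]{Bor}; see \cite[Theorem~3.22]{Bru} for the convergence. Let $\varphi_\mu=\sum_jc_\mu(j)t^j$ be the components of a weakly holomorphic modular form of weight $-6$ for the Weil representation of $T$. Assume that all $c_\mu(j)$ are integers and that all $c_\mu(0)$ vanish. Then there is a meromorphic function $\Psi$ on $\Dom$ with the following properties.
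\begin{enumerate}
\item[(B1)] $\Psi$ is invariant under $\Gamma$ up to a unitary character. The function $\log|\Psi|$ is a fixed multiple of the regularized theta lift of $\varphi$. In particular it depends on $\varphi$ linearly, and equivariantly for the isometries of $T$ preserving $\Dom$.
\item[(B2)] The divisor of $\Psi$ is $\frac12\sum c_{\xi}(\xi^2/2)\,\xi^\perp$, summed over $\xi\in T^*$ with $\xi^2<0$.
\item[(B3)] Let $\varepsilon\in T$ be primitive and isotropic, normalize periods by $\omega\cdot\varepsilon=1$, and choose a Weyl chamber. For $(\im\omega)^2$ large,
\[
\Psi(\omega)=C\,\e(\rho\cdot\omega)\prod_{\xi>0}\bigl(1-\e(\xi\cdot\omega)\bigr)^{c_\xi(\xi^2/2)}.
\]
Here $|C|=1$ and $\rho\in\varepsilon^\perp\otimes\R$, and $\xi$ runs over the elements of $(T^*\cap\varepsilon^\perp)/\Z\varepsilon$ which are positive on the chamber.
\end{enumerate}

Our $\varphi$ satisfies these hypotheses. Indeed, by the classical identity
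\[
\sum_{i\text{ odd},\ j\text{ even}}(i^2-j^2)\,t^{(i^2+j^2)/4}=2\eta^6,
\]
and by antisymmetry when $\mu_1=\mu_2$ or $\mu_3=\mu_4$, we have
\[
\varphi_\mu=\frac1{4\eta^{24}}\sum_{k\in\Z^4,\ k\equiv\mu\ (2)}(k_1^2-k_2^2)(k_3^2-k_4^2)\,t^{k\cdot k/4}.
\]
The sum is a theta series of $A_1^4$ with a harmonic polynomial of degree $4$, so it has weight $6$. The discriminant form of $A_1^4$ is that of $T$. The exponents in $\eta^{-12}=t^{-1/2}+12t^{1/2}+\cdots$ are not integers, so $c_\mu(0)=0$.

For $\delta\in M$ put
\[
Q(\delta)=\bigl((\delta\cdot\alpha_1)^2-(\delta\cdot\alpha_2)^2\bigr)\bigl((\delta\cdot\alpha_3)^2-(\delta\cdot\alpha_4)^2\bigr).
\]
If $\delta$ projects to $\xi\in T^*$, then $\xi^2=\delta^2+\frac12\sum(\delta\cdot\alpha_i)^2$. Therefore
\begin{equation}\label{coef}
c_\xi(\xi^2/2)=\frac14\sum_{\delta\mapsto\xi}Q(\delta)\,p(\delta^2/2).
\end{equation}

\subsection{The function $\lambda$}

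Let $\omega\in\Dom$. By the surjectivity of the period map, there is an elliptic $K3$ surface $X_\omega$ with fiber $F$ and section $O$, together with a Hodge isometry of $\langle F,O\rangle^\perp$ onto $(M,\omega)$. The roots of $M$ orthogonal to $\omega$ form a root system $\Sigma_\omega$. Its irreducible components correspond to the reducible fibers. Let $u_i\in\Proj^1$ be the point belonging to the component which contains $\alpha_i$.

Two choices of these data differ by a Hodge isometry preserving $F$ and $O$. After composition with an element of the Weyl group of $\Sigma_\omega$, this isometry is induced by an isomorphism, by the Torelli theorem. The Weyl group preserves each component. So $(u_1,\dots,u_4)$ is well defined modulo $\operatorname{PGL}_2$, and is invariant under $\Gamma$.

Locally the $u_i$ are holomorphic in $\omega$. To see this, restrict the Kuranishi family of $X_{\omega_0}$ to a small neighborhood $B$ of $\omega_0$ in $\Dom$. The fibration, the section and the line bundles $\alpha_i$ extend over $B$. After a change of sign, $\alpha_i$ is effective on every member, by Riemann-Roch and semicontinuity. An effective divisor in this class consists of non-identity components of one fiber, so it is unique. By Grauert's theorem these divisors form a family. Its image in $B\times\Proj^1$ is an analytic set mapping bijectively to $B$, and so it is the graph of a holomorphic map $u_i$.

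The hyperplanes $\delta^\perp\cap\Dom$, for roots $\delta\ne\pm\alpha_i$, form a locally finite family. Outside them $\Sigma_\omega=\{\pm\alpha_i\}$, and the $u_i$ are distinct. Hence $\lambda$ is meromorphic on $\Dom$, and its zeros and poles lie on these hyperplanes.

\subsection{The divisor of $\lambda$}

Let $\omega_0$ be a very general point of one of the hyperplanes. Then $\Sigma_{\omega_0}$ has rank $5$, and the only roots in the span of the $\alpha_i$ are the $\pm\alpha_i$. So the $\alpha_i$, up to sign, extend to a base by one more root $\delta$. This root is joined to at most three of them. If it is joined to at most one, the $u_i$ remain distinct at $\omega_0$. The other two cases are settled by the next lemma.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $\delta$ is joined exactly to $\alpha_i$ and $\alpha_j$, then $u_i-u_j$ vanishes to order one along the hyperplane.
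\item If $\delta$ is joined to three of the roots, then the three differences of the corresponding $u_i$ vanish to the same order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a small disc about the point where the fibers collide. Let $\omega$ be near $\omega_0$ and off the hyperplane.

(1) At $\omega_0$ the fiber has type I$_4$. At $\omega$ it splits into two fibers of type I$_2$, at $u_i$ and $u_j$, with the same vanishing cycle. This cycle is the deformation of a loop about a node in the smooth part of the I$_4$ fiber. So the period $\varpi(u,\omega)$ of $\omega/\dd u$ along it is holomorphic and nowhere zero, for $u\in U$ and all $\omega$ near $\omega_0$.

Moving the cycle along the segment from $u_i$ to $u_j$ gives a $2$-sphere. The second homology of the preimage of $U$ is spanned by $F,\alpha_i,\alpha_j,\delta$, and $\omega$ vanishes on the first three. Hence
\[
\int_{u_i}^{u_j}\varpi(u,\omega)\,\dd u=n\,(\omega\cdot\delta)
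\]
for an integer $n$. The left side is $u_j-u_i$ times a unit. So $n\neq0$, and $n$ is constant by continuity. As $\omega\cdot\delta$ is a reduced equation of the hyperplane, the assertion follows.

(2) Say the roots are $\alpha_1,\alpha_2,\alpha_3$. At $\omega_0$ the fiber has type I$_0^*$, with Euler number $6$. So at $\omega$ it splits into exactly three fibers of type I$_2$. Their monodromies are trivial modulo $2$. Therefore the roots $e_1,e_2,e_3$ of the Weierstrass cubic are holomorphic on $U$.

As $\omega\to\omega_0$, these roots converge to the roots for $\omega_0$ on the boundary of $U$, and hence uniformly on $U$. For $\omega_0$ each difference of two roots has a single simple zero. With a suitable numbering we can thus write $e_j-e_k=(u-u_i)g_i(u)$ for $(i,j,k)$ cyclic, where the $g_i$ are uniformly bounded away from $0$ and $\infty$. The three differences add up to zero. Evaluating at $u=u_3$ gives
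\[
\frac{u_3-u_1}{u_3-u_2}=-\frac{g_2(u_3)}{g_1(u_3)},
\]
and similarly at $u_1$ and $u_2$.
\end{proof}

In case (2), one of the vanishing differences occurs in the numerator of $\lambda$ and one in the denominator, so they cancel. In case (1), $\lambda$ has a simple zero if $\{i,j\}=\{1,3\}$ or $\{2,4\}$. It has a simple pole if $\{i,j\}=\{1,4\}$ or $\{2,3\}$, and it has neither for the other two pairs.

In case (1) the projection $\xi$ of $\delta$ has $\xi^2=-1$, and its class in $(\Z/2\Z)^4$ is supported on $\{i,j\}$. Conversely, every such $\xi\in T^*$ is the projection of a root which meets $\alpha_i$ and $\alpha_j$ only. Its hyperplane belongs to case (1), since no such root exists in the other cases. By (B2), $\lambda$ and $\Psi$ have the same divisor.

\subsection{End of the proof}

The group $\Gamma$ is a lattice in $O(2,14)$, so its abelianization is finite by Kazhdan's theorem. Thus a power of $\lambda/\Psi$ is a $\Gamma$-invariant holomorphic function on $\Dom$. It is constant by the Koecher principle.

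To find the absolute value of the constant, take $\delta\in M$ whose inner products with the $\alpha_i$ are $(1,1,0,0)$. The lattice $T$ splits off a hyperbolic plane \cite[Cor.~1.13.5]{Nik}. By changing the component of $\delta$ in that plane we can make $\delta^2=-2$. The Weyl group of the system $A_3=\langle\alpha_1,\delta,\alpha_2\rangle$ contains an element which exchanges $\alpha_1$ and $\alpha_2$. It fixes $\alpha_3$ and $\alpha_4$, and it preserves $\Dom$. It sends $\lambda$ to $1/\lambda$ and $\varphi$ to $-\varphi$. By (B1) it sends $|\lambda/\Psi|$ to its inverse. Hence $|\lambda/\Psi|=1$, and Theorem~\ref{thm:cross} is proved.

\section{Product expansions on the Kummer surface}

We prove Theorem~\ref{thm:prod} by applying Theorem~\ref{thm:cross} to $\alpha_i=N_{P_i}$. Both sides are meromorphic in $\tau$, so we may assume $(\#)$ whenever it is needed.

\subsection{The cusp}

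Put $\varepsilon=[2\,\dd x_2\wedge\dd x_1,0]$. It is isotropic, and orthogonal to $F$ and to all $N_P$. A class orthogonal to $\varepsilon$ has the form $\delta=\frac a2F+[\gamma,v]$, where $a\in\Z$, $v\in\Z^V$ and
\[
\gamma=n\,\dd x_2\wedge\dd x_1+k\,\dd y_1\wedge\dd x_2+l\,\dd x_1\wedge\dd y_2+h\,\dd y_2\wedge\dd x_2.
\]
We have $\gamma^2=2kl$ and $\gamma\cdot\ell=h$. So $\delta\cdot F=0$ means $h=m\cdot v$. Together with \eqref{H2}, this shows that the elements of $\varepsilon^\perp\subset M$ correspond bijectively to the integral solutions $(n,k,h,l,v)$ of \eqref{cong}. The vector $\varepsilon$ corresponds to $(2,0,0,0,0)$. It is primitive because $x_1x_2\notin\Code$.

The normalized period is $\omega=[d^{-1}\dd z_1\wedge\dd z_2,0]$, and $(\im\omega)^2=\det(\im\tau)/d$. A direct calculation gives
\begin{equation}\label{values}
\delta^2=\frac{2kl-v\cdot v}2,\qquad \delta\cdot N_P=v_P,\qquad \e(\delta\cdot\omega)=(-1)^nq^kr^hs^l
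\end{equation}
for $P\notin S$. In particular $Q(\delta)=Q(v)$.

\subsection{The factors}

Say that $\delta$ \emph{contributes} if $Q(\delta)p(\delta^2/2)\ne0$. Then $2\le v\cdot v\le2kl+4$, and $h^2\le2d(2kl+4)$. We need two observations.

First, a contributing $\delta$ has $kl\ge0$. Otherwise $v\cdot v=2$, and $(v\bmod2)$ has weight $2$. But by \eqref{cong} this function is either a polynomial of degree at most $2$ on $\F_2^4$, or has odd weight on each column. In both cases its weight is $0$ or at least $4$.

Second, no $\delta$ with $n=k=h=l=0$ contributes. Such a $\delta$ would be a root of $W_0$ meeting two of the $N_{P_i}$, and these lie in different fibers.

Take $\im\tau_2>0$ small compared with $\im\tau_1$ and $\im\tau_3$, and choose a Weyl chamber with $\im\omega$ in its closure. A contributing $\delta$ with $(k,h,l)\ne0$ is positive on the chamber if and only if $(k,h,l)>0$. Those with $(k,h,l)=0$ have $n$ odd, so each gives the factor $2$, and exactly one of $\pm\delta$ is positive. By (B3), \eqref{coef} and \eqref{values},
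\begin{equation}\label{almost}
\lambda=C\,q^{\sigma_1}r^{\sigma_2}s^{\sigma_3}\prod_{n=0,1}\ \prod_{(k,h,l)>0}\bigl(1-(-1)^nq^kr^hs^l\bigr)^{w_n(k,h,l)}
\end{equation}
with $|C|=2^{\rho_0}$ and real $\sigma_i$. The exponents are $O(\exp(c\sqrt{kl}\,))$ for a constant $c$. So the product converges in the region described in the theorem, and \eqref{almost} holds there by analytic continuation. For purely imaginary $\tau$ all entries of the determinants $D_{ij}$ are real. Hence $C=\pm2^{\rho_0}$.

\subsection{The leading term}

It remains to show that $\sigma_i=\rho_i$. As in \cite{GN}, we look at the first Fourier-Jacobi coefficient. For $n\in\{0,1\}$ and $\zeta=\e(w)$ put
\begin{align*}
\vartheta_{n0}(w)&=q^{1/6}\bigl(\zeta^{-1/2}-(-1)^n\zeta^{1/2}\bigr)\prod_{k>0\text{ even}}\bigl(1-(-1)^nq^k\zeta\bigr)\bigl(1-(-1)^nq^k\zeta^{-1}\bigr),\\
\vartheta_{n1}(w)&=q^{-1/12}\prod_{k>0\text{ odd}}\bigl(1-(-1)^nq^k\zeta\bigr)\bigl(1-(-1)^nq^k\zeta^{-1}\bigr).
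\end{align*}
Up to constants, these are the four Jacobi theta functions divided by $\eta(\tau_1)$. They are Jacobi forms of weight $0$ for $\Gamma(2)$, with unitary characters.

Let $G$ be $2^{\rho_0}q^{\rho_1}r^{\rho_2}$ times the factors of \eqref{almost} with $l=0$. The exponent $w_n(k,h,0)$ is even in $h$, and depends on $k$ only modulo $2$. Therefore
\begin{equation}\label{block}
G^2=\pm\prod_{n,k\in\{0,1\}}\ \prod_{h\in\Z}\vartheta_{nk}(h\tau_2/2d)^{w_n(k,h,0)},
\end{equation}
where factors with exponent zero are omitted.

For $g=\left(\begin{smallmatrix}*&*\\ c&c'\end{smallmatrix}\right)\in\Gamma(2)$, consider the substitutions
\[
\tau\mapsto\Bigl(g\tau_1,\ \frac{\tau_2}{c\tau_1+c'},\ \tau_3-\frac{c\tau_2^2}{c\tau_1+c'}\Bigr),\qquad \tau\mapsto(\tau_1,-\tau_2,\tau_3).
\]
They come from isomorphisms of polarized abelian surfaces which preserve the labels in $V$. So they leave $\lambda$ invariant. Let $\lambda_0$ be the limit of $s^{-\sigma_3}\lambda$ as $\im\tau_3\to\infty$. Then $\lambda_0$ is even in $\tau_2$, and it transforms under $\Gamma(2)$ as a Jacobi form of weight $0$. By \eqref{almost},
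\[
\lambda_0/G=\pm q^{\sigma_1-\rho_1}r^{\sigma_2-\rho_2}.
\]
The absolute value of the left side is even in $\tau_2$, so $\sigma_2=\rho_2$. Letting $\tau_2\to0$, we find that $|q|^{\sigma_1-\rho_1}$ is invariant under $\Gamma(2)$, so $\sigma_1=\rho_1$.

The same argument applies to the limit $\im\tau_1\to\infty$, with $\Gamma(2)$ acting on $(x_2,y_2)$ and on $\tau_3/d$. It gives $\sigma_3=\rho_3$. This proves Theorem~\ref{thm:prod}.

\section{The first coefficient in a special case}

Let $m$ be of type $\K_4$, and let $P_1,\dots,P_4$ be the points of $V_1$. We evaluate the limit of $\lambda$ as $s\to0$. This gives an independent check of Theorem~\ref{thm:prod}. Put $\sigma=\tau_2/2d$.

A contributing vector with $l=0$ has four entries $\pm1$, two of them in $V_1$. By \eqref{cong}, its support consists of a pair in $V_1$ and a pair in $V_0$. Both pairs are cosets of the kernel of $nx_1+ky_1$, and $(n,k)\not\equiv(0,0)$. For each of the two possible pairs $\{P,P'\}\subset V_0$, and each choice of signs in $h=\pm m_P\pm m_{P'}$, there are four vectors. Put
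\[
G_{nk}=\prod_{\{P,P'\}}\vartheta_{nk}\bigl((m_P+m_{P'})\sigma\bigr)\,\vartheta_{nk}\bigl((m_P-m_{P'})\sigma\bigr).
\]
The same count for $(k,l)=(0,1)$ gives $N(0,1)=2N(0,0)$, so $\rho_3=0$. Hence, up to sign, the six cross-ratios of the points of $V_1$ tend to the six quotients of $G_{10}$, $G_{01}$ and $G_{11}$.

Up to sign, these quotients are the cross-ratios of the four values
\begin{equation}\label{wp}
\wp\Bigl(\frac{x_1\tau_1+y_1}2+m_P\sigma\Bigr),\qquad P=(x_1,y_1,0,0)\in V_0,
\end{equation}
where $\wp$ belongs to the lattice $\Z+\Z\tau_1$. Thus at $s=0$ the relation $\lambda+\lambda'=1$ between our infinite products becomes the three-term identity of Weierstrass.

In Example~\ref{ex:one} the limit can be computed directly. Put
\[
T_i(w)=\sum_{n\in\Z+i/2}\e(n^2\tau_1+2nw),\qquad \psi=T_1/T_0.
\]
As $s\to0$, the parameter $u$ tends to $\phi_1/\phi_0$, where
\[
\phi_i=2T_i(z_1)T_i(\sigma)-T_i(0)\bigl(\e(z_2)T_i(z_1+\sigma)+\e(-z_2)T_i(z_1-\sigma)\bigr).
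\]
Its values on $V_1$ are $\pm\psi(0)\psi(\sigma)$ and $\pm1$. On the other hand, $\psi$ is a linear fractional transform of $\wp$. It takes the values $\pm\psi(\sigma)$ and $\pm1/\psi(0)$ at the four arguments in \eqref{wp}. The two quadruples are proportional, as the theorem predicts.

\section{Closing remark}

We have constructed one fibration for each vector $m$. We have not classified all the fibrations on $\Km(A)$, and we have not treated positive characteristic. Theorem~\ref{thm:cross} also says nothing about irreducible singular fibers. Two fibers of type I$_1$ can merge into one of type II without any new algebraic class, so the comparison of divisors does not apply to them.

Finally, Theorem~\ref{thm:prod} concerns only quotients of the determinants. This suggests the following question.

\begin{problem}
Find a product expansion for each determinant $D(z_P,z_{P'})$ separately.
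\end{problem}

In genus one, Wronskians of theta functions are evaluated by the Macdonald identities. An answer would give analogous identities in genus two for every polarization.

\end{document}
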